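\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{MTh}{Main Theorem}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qed}{\hspace{2ex}\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE On Self-Intersections of Geodesics\\[1ex] in Zoll Finsler Spheres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}

\noindent{\bf Abstract}: Let $S^n$ carry a reversible Finsler metric whose geodesics are all closed and of the same least period. We prove that the geodesics are forced to be simple if and only if $n=2$. For each $n\geq3$ we construct such a metric with a transversally self-intersecting geodesic. Its geodesic flow is conjugate to the round one and its unit spheres are arbitrarily close to Euclidean spheres. The self-intersection is stable, and real-analytic examples exist.

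\tableofcontents

\section{Introduction}

\subsection{Background}

Besse \cite[Chapter 7]{B} distinguishes three classes of metrics with closed geodesics. In the class $P_l$ the geodesics have a common period $l$. In the class $C_l$ of \emph{Zoll} metrics, $l$ is the least period of every geodesic. In the class $SC_l$ the geodesics are, in addition, simple. It is a classical problem to decide whether these classes coincide on a sphere.

Gromoll and Grove \cite{GG} proved that they do on $S^2$. The equality $P_l=C_l$ is Berger's conjecture, which Radeschi and Wilking \cite{RW} established on $S^n$ for $n\geq4$. As far as we know, the equality $C_l=SC_l$ has not been decided on any sphere of dimension $n\geq3$. Simplicity of the geodesics is therefore a separate hypothesis in work such as \cite{COS} \cite{MS}.

The question has a natural meaning in the space $L$ of oriented geodesics. For a Zoll metric, $L$ is a closed symplectic manifold \cite[Chapter 2]{B}, and the geodesics through a point form an immersed Lagrangian sphere in $L$. One asks whether all these spheres are embedded.

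The theorem of Gromoll and Grove does not depend on the metric being quadratic. Frauenfelder, Lange and Suhr \cite{FLS} proved $P_l=C_l$ for reversible Finsler metrics on $S^2$, and $C_l=SC_l$ holds for these metrics too (see section 2.2). Without reversibility, Katok's examples show that the first equality already fails \cite{Z}. Reversible Finsler metrics are thus a natural setting for the problem.

A standard way to produce Zoll Finsler metrics is to compose the round Hamiltonian with a homogeneous canonical transformation; see \cite{APB} \cite{G} \cite{Z} for this point of view. The result must be convex on each cotangent space. This is automatic for transformations $C^\infty$-close to the identity, but then the geodesics remain simple. We know of no earlier reversible Zoll metric on a sphere, Riemannian or Finsler, with a non-simple geodesic.

\subsection{Main results}

We settle the question $C_l=SC_l$ for reversible Finsler spheres in every dimension.

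All Finsler metrics below are smooth, strongly convex and reversible, and are given by their Hamiltonians (dual norms) $H$. Zoll metrics are normalized to have period $2\pi$, and $H_0=|p|$ denotes the round metric. For a function $h(x,p)$, homogeneous of degree one in $p$, let $\|h\|_r$ be the supremum on $\{|p|=1\}$ of its derivatives \emph{with respect to $p$} of orders $0,\dots,r$.

\begin{MTh}\label{MT1}
Every Zoll Finsler metric on $S^n$, $n\geq2$, has only simple geodesics if and only if $n=2$. More precisely, let $n\geq3$, $r\geq2$ and $\delta>0$. There is a Zoll Finsler metric $H$ on $S^n$ such that:
\begin{enumerate}
\item[i)] One of its geodesics passes through the same point at two times differing by $\pi$, with linearly independent velocities.
\item[ii)] Its geodesic flow is conjugate to the round flow by a homogeneous canonical transformation, and $H$ is joined to $H_0$ by a path of Zoll Finsler metrics.
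\item[iii)] $\|H-H_0\|_r<\delta$, and $H=H_0$ outside the $\delta$-neighbourhood of the union of a point and three spheres of codimension two.
\end{enumerate}
\end{MTh}

The self-intersection can be made stable.

\begin{MTh}\label{MT2}
Let $n\geq3$.
\begin{enumerate}
\item[i)] There are a non-empty $C^2$-open set of Zoll Finsler metrics on $S^n$ and a non-empty open set of points of $S^n$ with the following property. For each of these metrics and points, the Lagrangian sphere of geodesics through the point has a transverse double point.
\item[ii)] This set of metrics contains real-analytic ones.
\end{enumerate}
\end{MTh}

Our construction does not produce Riemannian metrics, and we do not decide the Riemannian question for $n\geq3$. Main Theorem \ref{MT1} does show that an affirmative answer cannot follow from convexity, reversibility and the symplectic conjugacy class of the flow alone.

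\subsection{Outline of paper}

Section 2 recalls the space of oriented geodesics and treats the case $n=2$, by a known argument.

Section 3 contains the main tool, Theorem \ref{t:bend}. Suppose that the geodesics in a hypersurface of $L$ all meet two submanifolds of codimension two. We show that the arc between the two meeting points can be moved a long way along a characteristic of the hypersurface, while the metric stays Zoll. Pairing a perturbation with a compensating one further along the geodesic is the principle behind the examples of Zoll and Weinstein \cite[Chapter 4]{B}, and the flexibility of Finsler metrics under small symplectic perturbations is exploited in \cite{BI}. To obtain a large displacement without losing convexity, we use many small perturbations at different scales.

In section 4 we apply this twice to the round sphere, first bending a great circle into a bigon and then folding the bigon over itself. Main Theorem \ref{MT1} is proved in section 4.3 and Main Theorem \ref{MT2} in section 4.4.

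\section{The Space of Oriented Geodesics of a Zoll Metric}

\subsection{Hamiltonians and admissible transformations}

Let $M$ be a closed manifold, with a background Riemannian metric used to define distances and the norms $\|\cdot\|_r$. Let $T'M$ be the cotangent bundle without its zero section, $\varpi:T'M\to M$ the projection, and $\iota(x,p)=(x,-p)$. The Hamiltonian vector field $X_G$ of a function $G$ is given by $\dot x=\partial G/\partial p$, $\dot p=-\partial G/\partial x$. Homogeneous always means positively homogeneous in $p$.

\begin{Def}
A Finsler metric is a smooth function $H:T'M\to(0,\infty)$, homogeneous of degree one, such that $H\circ\iota=H$ and the Hessian of $H^2$ in $p$ is positive definite. It is Zoll if every orbit of the flow $\varphi_t$ of $X_H$ on $\Sigma=\{H=1\}$ has least period $2\pi$.
\end{Def}

The projections of these orbits are the unit speed geodesics. By compactness, if $H$ is a Finsler metric and $h$ is even and homogeneous of degree one with $\|h\|_2$ small enough, then $H+h$ is a Finsler metric. No bound on the derivatives of $h$ in $x$ is needed.

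For a Zoll metric, the space of oriented geodesics is the manifold $L(H)=\Sigma/S^1$. Let $q:T'M\to L(H)$ send $z$ to the orbit of $z/H(z)$. We regard functions on $L(H)$ as functions on $T'M$ by means of $q$. The map $\iota$ induces the reversal of orientation on $L(H)$, which we also denote by $\iota$.

\begin{Def}
A transformation of $T'M$ is admissible if it is a finite composition of flow maps of vector fields $X_G$, where each $G$ is smooth, homogeneous of degree one, and odd: $G\circ\iota=-G$.
\end{Def}

These flows are complete, since they commute with dilations and $T'M/\R^+$ is compact.

\begin{Lem}\label{l:conj}
Let $H$ be a Zoll metric and $\Psi$ an admissible transformation. If the Hessian of $(H\circ\Psi^{-1})^2$ in $p$ is positive definite, then $H\circ\Psi^{-1}$ is a Zoll metric, with flow $\Psi\varphi_t\Psi^{-1}$.
\end{Lem}

\pf The map $\Psi$ is symplectic and commutes with dilations. As $\iota$ is anti-symplectic, it preserves $X_G$ whenever $G$ is odd. So $\Psi$ commutes with $\iota$, and the claims follow. \qed

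\subsection{Dimension two}

The following argument goes back to \cite{GG}.

\begin{Prop}\label{p:two}
All geodesics of a Zoll Finsler metric on $S^2$ are simple.
\end{Prop}

\pf Consider
\[
E=\{(z,z')\in\Sigma\times\Sigma:\ z\neq z',\ q(z)=q(z'),\ \varpi(z)=\varpi(z')\}.
\]
This set is compact, because geodesic loops cannot be arbitrarily short. If $(z,z')\in E$ then $z'\neq\iota z$, since $\varphi_tz=\iota z$ would make $\varphi_{t/2}z$ a fixed point of $\iota$. So every self-intersection is a transverse crossing of two arcs in a surface, and it persists on nearby geodesics. The non-simple geodesics thus form an open and closed subset of the connected manifold $L(H)$. This subset is empty, because every reversible Finsler metric on $S^2$ has a simple closed geodesic \cite{DMMS}. \qed

\section{Bending of Geodesics}

Throughout this section $H$ is a Zoll metric on $M$.

\subsection{Bifocal complexes}

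In line geometry, a hypersurface in the space of lines is called a complex.

\begin{Def}\label{d:bif}
A bifocal complex consists of:
\begin{enumerate}
\item[i)] an open set $\cU\subset L(H)$ with $\cU\cap\iota\cU=\emptyset$;
\item[ii)] a smooth first integral $j$ of $X_H$ on $q^{-1}\cU$, homogeneous of degree one, with $dj\neq0$ wherever $j=0$, whose zero set in $\cU$ is denoted by $\cC$;
\item[iii)] two smooth sections $\sigma_0,\sigma_1:\cU\to\Sigma$ of $q$ with disjoint images, and two closed submanifolds $R_0,R_1\subset M$ of codimension two, such that $\varpi(\sigma_i(\cC))\subset R_i$.
\end{enumerate}
\end{Def}

The field $X_j$ preserves $H$ and commutes with $X_H$. It therefore descends to a vector field $Z$ on $\cU$, which is tangent to $\cC$. Define $t:q^{-1}\cU\to\R/2\pi\mathbb{Z}$ and $T:\cU\to(0,2\pi)$ by
\[
z/H(z)=\varphi_{t(z)}\,\sigma_0(q(z)),\qquad \sigma_1(\gamma)=\varphi_{T(\gamma)}\,\sigma_0(\gamma).
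\]
Then $(\gamma,t)$ are coordinates on $\Sigma\cap q^{-1}\cU$. Put $t_0=t$ and $t_1=T-t$. Near the image of $\sigma_i$ we regard $t_i$ as a real function vanishing on that image.

\begin{Lem}\label{l:chart}
\begin{enumerate}
\item[i)] Let $z\in\sigma_i(\cC)$, and let $(y,x')$, $y\in\R^2$, be coordinates near $\varpi(z)$ in which $R_i=\{y=0\}$. Near $z$ we have
\begin{equation}\label{e:had}
\binom{j}{t_i}=\mathcal{A}\,y,
\end{equation}
where $\mathcal{A}$ is a smooth function with values in the invertible $2\times2$ matrices.
\item[ii)] Along $\sigma_i(\cC)$ the field $X_j$ is non-zero and vertical, and it is given by a covector conormal to $R_i$.
\item[iii)] On $\{j=0\}$ we have $X_jt=X_jT=0$.
\end{enumerate}
\end{Lem}

\pf The differentials $dj$ and $dt_i$ are independent at $z$, since $dj\neq0$, $X_Hj=0$ and $X_Ht_i=\pm1$. Hence $\{j=t_i=0\}$ is a submanifold of codimension two in $T'M$. It is the cone over $\sigma_i(\cC)$, so it lies in $\{y=0\}$, which has the same dimension. The two therefore coincide near $z$, and Hadamard's lemma gives i).

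At $y=0$ we obtain $X_j=\mathcal{A}_{11}X_{y_1}+\mathcal{A}_{12}X_{y_2}$, which proves ii).

In particular $X_j$ is tangent to $\{y=0\}$, so $X_jt_i=0$ along $\sigma_i(\cC)$. The function $X_jt_i$ is homogeneous of degree zero. It is a first integral, because $[X_H,X_j]=0$ and $X_Ht_i$ is constant. So it vanishes on all of $\{j=0\}$, which proves iii). \qed

\subsection{A scale-invariant estimate}

Fix $f\in C_c^\infty(\cU)$, a function $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and a smooth function $u:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Take $\e>0$ with $6\e<T$ on $\supp f$. Representing $t$ in $[0,2\pi)$, set
\begin{equation}\label{e:G}
\beta_\e=u\Big(\frac{t}{\e}\Big)\,u\Big(\frac{T-t}{\e}\Big),\qquad
G_\e=f\,j\,\chi\Big(\frac{j}{\e H}\Big)\,\beta_\e .
\end{equation}
Extended by zero, $G_\e$ is smooth on $T'M$ and homogeneous of degree one. The supports of $G_\e$ and $G_\e\circ\iota$ are disjoint. Let $\Phi_\e^\tau$ be the Hamiltonian flow of the odd function $G_\e-G_\e\circ\iota$. For $i=0,1$ define
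\begin{align*}
W_i(\e)&=\{z\in q^{-1}(\supp f):\ |j|\leq\e H,\ \ \e\leq t_i\leq2\e\},\\
W_i^+(\e)&=\{z\in q^{-1}(\supp f):\ |j|\leq\e H,\ \ \e/2\leq t_i\leq3\e\},
\end{align*}
and let $W^+(\e)$ be the union of $W_0^+(\e)$, $W_1^+(\e)$ and their images under $\iota$.

\begin{Prop}\label{p:est}
For each $r$ there are positive constants $C,\tau_0,\e_0$ such that, for $|\tau|\leq\tau_0$ and $0<\e\leq\e_0$, the function $h=H\circ\Phi_\e^\tau-H$ satisfies
\[
\supp h\subset W^+(\e),\qquad \|h\|_r\leq C|\tau| .
\]
\end{Prop}

The point is that $C$ and $\tau_0$ do not depend on $\e$.

\medskip
\pf The function $h$ is even. The flow preserves $\supp G_\e$ and its image under $\iota$, and fixes all other points. So it suffices to work on $\supp G_\e$.

Every factor of $G_\e$ except $\beta_\e$ is a first integral of $X_H$. Hence $X_{G_\e}H=-X_HG_\e$ is supported in $W_0(\e)\cup W_1(\e)$. If $h(z)\neq0$, the trajectory of $z$ must therefore meet some $W_i(\e)$ within time $|\tau|$. After dilating $z$, we may assume that it meets $W_i(\e)\cap\Sigma$.

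Cover the compact set $\sigma_i(\cC\cap\supp f)$ by finitely many charts as in Lemma \ref{l:chart}. In each of them let $(\xi,p')$ be the momenta dual to $(y,x')$. We take the charts of the form $\{|y|<b\}\times P$, with $P$ a ball in the variables $(\xi,x',p')$. We choose them so that their closures lie in $q^{-1}\cU$, so that (\ref{e:had}) holds near these closures, and so that smaller sets $\{|y|<b\}\times P_0$, with $P_0\Subset P$, still cover.

For small $\e$ the smaller sets also cover $W_i(\e)\cap\Sigma$. By (\ref{e:had}) there is a constant $\Lambda$, independent of $\e$, such that $|y|\leq\Lambda\e$ on the part of $W_i(\e)\cap\Sigma$ in each chart.

Now substitute $y=\e Y$, and work on the fixed domain $D=\{|Y|<\Lambda+1\}\times P$. By (\ref{e:had}), the functions $j/\e$ and $t_i/\e$ are smooth in $(Y,\xi,x',p',\e)$ on $\overline D\times[0,\e_0]$, including at $\e=0$. For small $\e_0$ the factor $u(t_{1-i}/\e)$ equals $1$ on $D$. Hence $G_\e=\e\widetilde G$, where
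\[
\widetilde G=f\cdot\frac{j}{\e}\cdot\chi\Big(\frac{j}{\e H}\Big)\,u\Big(\frac{t_i}{\e}\Big)
\]
is smooth on $\overline D\times[0,\e_0]$. Hamilton's equations become
\[
\dot Y=\frac{\partial\widetilde G}{\partial\xi},\qquad
\dot\xi=-\frac{\partial\widetilde G}{\partial Y},\qquad
\dot x'=\e\frac{\partial\widetilde G}{\partial p'},\qquad
\dot p'=-\e\frac{\partial\widetilde G}{\partial x'} .
\]
This vector field, and also the function $H$, is bounded in $C^{r+1}(\overline D)$ uniformly in $\e$.

Let $D_0=\{|Y|\leq\Lambda\}\times\overline{P_0}$ and fix a compact neighbourhood $D_1\subset D$ of $D_0$. Take $\tau_0$ small, independently of $\e$. Then every trajectory which meets $D_0$ within time $\tau_0$ starts in the interior of $D_1$. Moreover, for $|\tau|\leq\tau_0$ the map $\Phi_\e^\tau$ sends $D_1$ into $D$ and differs from the identity by $O(|\tau|)$ in $C^r(D_1)$, uniformly in $\e$. So $h=O(|\tau|)$ in $C^r(D_1)$.

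The momenta have not been rescaled, and $|p|$ is bounded above and below on $D_1$. By homogeneity, $\|h\|_r\leq C|\tau|$. Finally, $t_i/\e$ changes by $O(|\tau|)$ along these trajectories. After decreasing $\tau_0$, this gives $\supp h\subset W^+(\e)$. \qed

\subsection{The bending theorem}

Denote the local flow of $Z$ by $Z^s$.

\begin{Th}\label{t:bend}
Consider a bifocal complex, a compact set $K\subset\cC$ and a number $s$. Assume that $Z^{\lambda s}$ is defined on $K$ for $0\leq\lambda\leq1$. For every $r\geq2$ and $\delta>0$ there is an admissible transformation $\Psi$ with the following properties.
\begin{enumerate}
\item[i)] $H'=H\circ\Psi^{-1}$ is a Zoll metric, joined to $H$ by a path of Zoll metrics. It satisfies $\|H'-H\|_r<\delta$, and equals $H$ outside the $\delta$-neighbourhood of $R_0\cup R_1$.
\item[ii)] For $\gamma\in K$,
\[
\Psi(\gamma,t)=
\begin{cases}
(Z^s\gamma,\,t), & \delta\leq t\leq T(\gamma)-\delta,\\
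(\gamma,\,t), & T(\gamma)\leq t\leq2\pi .
\end{cases}
\]
\item[iii)] Let $J$ be a smooth function on $T'M$ such that $X_J$ annihilates $H$, $j$, $t$ and $T$ on $q^{-1}\cU$. Then $J\circ\Psi^{-1}=J$ near $\Psi(q^{-1}K)$.
\end{enumerate}
\end{Th}

\pf Let $K^*=\bigcup_{0\leq\lambda\leq1}Z^{\lambda s}K$, a compact subset of $\cU$. Choose $f\in C_c^\infty(\cU)$ equal to the constant $s$ near $K^*$, and let $C,\tau_0,\e_0$ be given by Proposition \ref{p:est}. Take a large integer $N\geq1/\tau_0$ and a small $\e\leq\min(\e_0,\delta/2)$. Set
\[
\e_k=8^{k-N}\e,\qquad \Psi_k=\Phi_{\e_k}^{1/N}\quad(1\leq k\leq N),\qquad \Psi=\Psi_N\circ\dots\circ\Psi_1 .
\]

Write $H\circ\Psi_k^{-1}=H+h_k$. Then $\|h_k\|_r\leq C/N$ and $\supp h_k\subset W^+(\e_k)$. Since $3\e_k<\e_{k+1}/2$, these supports are pairwise disjoint. For $l>k$, the Hamiltonian of $\Psi_l$ vanishes near $W^+(\e_k)$. So $\Psi_l$ fixes this set pointwise and preserves its complement, and therefore $h_k\circ\Psi_l^{-1}=h_k$. By induction,
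\[
H'=H\circ\Psi_1^{-1}\circ\dots\circ\Psi_N^{-1}=H+h_1+\dots+h_N,\qquad \|H'-H\|_r\leq C/N .
\]
For large $N$ this bound is less than $\delta$ and $H'$ is a Finsler metric. It is Zoll by Lemma \ref{l:conj}. Replacing the flow time $1/N$ by $\lambda/N$, $0\leq\lambda\leq1$, gives the required path. The set $\varpi(W^+(\e_k))$ lies within distance $O(\e)$ of $R_0\cup R_1$, so i) holds for small $\e$.

On $\{j=0\}$ we have $X_{G_\e}=f\beta_\e X_j$. By Lemma \ref{l:chart} iii), this field preserves $t$ and $T$, and hence every $\beta_{\e_k}$. It also preserves $H$ and $j$. As $f=s$ on $K^*$, we get for $\gamma\in K$
\[
\Psi(\gamma,t)=(Z^{bs}\gamma,\,t),\qquad b=\frac1N\sum_{k=1}^N\beta_{\e_k}(\gamma,t)\in[0,1],
\]
and all the intermediate trajectories lie over $K^*$. Here $b=1$ for $2\e\leq t\leq T-2\e$ and $b=0$ for $T\leq t\leq2\pi$. This proves ii).

Near $q^{-1}K^*$, each $G_{\e_k}$ is a function of $H,j,t,T$ alone, and $G_{\e_k}\circ\iota$ vanishes. Hence $X_{G_{\e_k}}J=-X_JG_{\e_k}=0$ there. The successive trajectories of a point sufficiently close to $q^{-1}K$ stay in this neighbourhood. So $J\circ\Psi=J$ near $q^{-1}K$, which proves iii). \qed

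\section{Zoll Spheres of Dimension at Least Three}

Let $n\geq3$. Write points of $\R^{n+1}=\mathbb{C}\oplus\R^{n-1}$ as $(w,x_1,\dots,x_{n-1})$. A triple $(w,x_1,x_2)$ denotes a vector whose remaining coordinates are zero. We identify covectors on $S^n$ with vectors by the round metric, and write $p=(p_w,p_1,\dots,p_{n-1})$.

The rotation $\rho_\theta:w\mapsto e^{i\theta}w$ acts on $T'S^n$ as the Hamiltonian flow of the odd function
\[
J=\mathrm{Im}(\bar w\,p_w).
\]
We use three subspheres of $S^n$ of codimension two:
\[
A=\{w=0\},\qquad R=\{x_1=1/\sqrt2,\ x_2=0\},\qquad -R .
\]
Put $o=(1,1,0)/\sqrt2\in R$. The normal plane of $R$ at $o$ has the orthonormal basis $(-1,1,0)/\sqrt2$, $(0,0,1)$. The great circles leaving $o$ in this plane are
\begin{equation}\label{e:gamma}
\gamma_a(t)=\Big(\frac{\cos t-\cos a\sin t}{\sqrt2},\ \frac{\cos t+\cos a\sin t}{\sqrt2},\ \sin a\sin t\Big).
\end{equation}
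Let $z_{\theta,a}(t)=\rho_\theta(\gamma_a(t),\dot\gamma_a(t))$. This is an orbit of $X_{H_0}$ on which $J=0$, and we denote by $\gamma_{\theta,a}$ the corresponding point of $L(H_0)$.

Set $t_A=\arctan2$ and $t_*=\pi-t_A$, so that $0<t_A<t_*<\pi$. Define
\[
b^\pm=\frac{(0,\pm\sqrt2,\sqrt3)}{\sqrt5},\qquad
m=\frac{(\sqrt2,0,\sqrt3)}{\sqrt5},\qquad
v^\pm=\frac{(3,\mp5,-\sqrt6)}{\sqrt{40}} .
\]
Substitution in (\ref{e:gamma}) gives
\begin{equation}\label{e:axis}
\gamma_{\pi/3}(t_A)=b^+\in A,\qquad \gamma_{-\pi/3}(\pi+t_A)=b^-\in A,
\end{equation}
with $\dot w\neq0$ at both points, and
\begin{equation}\label{e:cross}
z_{\pi,\pi/3}(t_*)=(m,v^+),\qquad z_{0,-\pi/3}(\pi+t_*)=(m,v^-).
\end{equation}
The vectors $v^+$ and $v^-$ are linearly independent.

We now fix the constants, in the following order. Let $r\geq2$. Take $0<\delta<1/2$ so small that the distances from $m$ to $A\cup R\cup(-R)$, and from $b^\pm$ to $R\cup(-R)$, exceed $2\delta$. Let $B$ be the open ball of radius $\delta$ about $m$.

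Choose an even smooth function $\psi$ on $T'S^n$, homogeneous of degree zero and supported over a compact subset of $B$, which equals $1$ near $(m,v^+)$ and $0$ near $(m,v^-)$. Let $\Theta$ be the time $\eta$ map of $X_{\psi J}$. It is admissible, and it is the identity off $\varpi^{-1}B$. Fix $\eta\in(0,\pi)$ so small that $H_0\circ\Theta^{-1}$ is a Finsler metric and
\begin{equation}\label{e:theta}
\begin{gathered}
\Theta(\rho_{-\eta}(m,v^+))=(m,v^+),\qquad \Theta(m,v^-)=(m,v^-),\\
\|H_0\circ\Theta^{-1}-H_0\|_r<\delta ,
\end{gathered}
\end{equation}
and so that the same holds for all smaller values of $\eta$.

\subsection{From a great circle to a bigon}

Consider
\[
\Gamma=\{(x,p):\ |p|=1,\ x_1=1/\sqrt2,\ p_1>0\}.
\]
This hypersurface of $\{H_0=1\}$ is transverse to the flow. It meets each orbit at most once, because $x_1$ is a sinusoid along a great circle. So it is the image of a section $\sigma_0$ over an open set $\mathcal{V}\subset L(H_0)$. Put
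\[
\sigma_1=\varphi_\pi\circ\sigma_0,\qquad j=H_0\cdot(x_2\circ\sigma_0\circ q),\qquad R_0=R,\qquad R_1=-R .
\]
Zero is a regular value of $x_2$ on $\Gamma$. Thus conditions ii) and iii) of Definition \ref{d:bif} hold on $\mathcal{V}$, with $T=\pi$. The functions $H_0,j,t,T$ are invariant under $\rho_\theta$.

For $|a|<\pi/2$ we have $\sigma_0(\gamma_{\theta,a})=z_{\theta,a}(0)$, and $j=0$ at this point. By Lemma \ref{l:chart} ii), whose proof is local, the field $X_j$ there is non-zero and vertical, and lies in the normal plane of $R$. It also preserves $|p|$. So $Z$ is a nowhere zero multiple of $\partial/\partial a$ on the family $\gamma_{\theta,a}$. By rotational invariance there is a single number $s$ such that
\[
Z^s\gamma_{\theta,-\pi/3}=\gamma_{\theta,\pi/3}\qquad\text{for all }\theta .
\]

Let $K=\{\gamma_{\theta,-\pi/3}:0\leq\theta\leq\pi-\eta\}$. The set swept out by $K$ is
\[
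K^*=\{\gamma_{\theta,a}:\ 0\leq\theta\leq\pi-\eta,\ |a|\leq\pi/3\}.
\]

\begin{Lem}\label{l:disj}
Distinct pairs $(\theta,a)$ in this rectangle give distinct unoriented great circles. In particular $K^*\cap\iota K^*=\emptyset$.
\end{Lem}

\pf The $w$-coordinates of the points of $\gamma_{\theta,a}$ span the real line $e^{i\theta}\R$. So the circle determines $\theta\in[0,\pi)$. Its tangent line at $\rho_\theta o$ then determines $a$ modulo $\pi$. \qed

This is the reason for stopping short of $\theta=\pi$: the geodesic $\gamma_{\pi,0}$ is the reverse of $\gamma_{0,0}$.

By Lemma \ref{l:disj}, a small neighbourhood $\cU\subset\mathcal{V}$ of $K^*$ is disjoint from $\iota\cU$, and we have a bifocal complex. Theorem \ref{t:bend} gives an admissible transformation $\Psi$ and a Zoll metric $H_1=H_0\circ\Psi^{-1}$. It satisfies $\|H_1-H_0\|_r<\delta$ and equals $H_0$ outside the $\delta$-neighbourhood of $R\cup(-R)$.

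For $0\leq\theta\leq\pi-\eta$, the orbits $c_\theta(t)=\Psi(z_{\theta,-\pi/3}(t))$ of $X_{H_1}$ satisfy
\begin{equation}\label{e:c}
c_\theta(t)=
\begin{cases}
z_{\theta,\pi/3}(t), & \delta\leq t\leq\pi-\delta,\\
z_{\theta,-\pi/3}(t), & \pi\leq t\leq2\pi .
\end{cases}
\end{equation}
By part iii) of the theorem, $J\circ\Psi^{-1}=J$ near these orbits.

\subsection{Folding the bigon}

We next find a bifocal complex for $H_1$. The function $j'=J\circ\Psi^{-1}$ is a first integral of $X_{H_1}$, and it vanishes on the orbits $c_\theta$. Its flow $\Psi\rho_\theta\Psi^{-1}$ carries $c_0(t)$ to $c_\theta(t)$. By Lemma \ref{l:disj}, the orbits $c_\theta$, $0\leq\theta\leq\pi-\eta$, form an embedded arc $I\subset L(H_1)$ with $I\cap\iota I=\emptyset$.

By (\ref{e:axis}) and (\ref{e:c}), the points $c_\theta(t_A)$ and $c_\theta(\pi+t_A)$ lie over $b^+$ and $b^-$, and have $p_w\neq0$. Near these points $H_1=H_0$ and $j'=J$. Along the round flow on $\{H_0=1\}$,
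\[
\frac{d}{dt}\,\mathrm{Re}(\bar w\,p_w)=|p_w|^2-|w|^2 .
\]
So near these points $\Gamma'=\{H_1=1,\ \mathrm{Re}(\bar w\,p_w)=0\}$ is a hypersurface of $\{H_1=1\}$ transverse to the flow.

The projection $\Gamma'\to L(H_1)$ is thus a local diffeomorphism along each of the compact arcs $\{c_\theta(t_A)\}$ and $\{c_\theta(\pi+t_A)\}$. It is injective on each arc, hence on a neighbourhood of each. We obtain two sections $\sigma_0',\sigma_1':\cU'\to\Gamma'$ over a neighbourhood $\cU'$ of $I$, with
\[
\sigma_0'(c_\theta)=c_\theta(t_A),\qquad \sigma_1'(c_\theta)=c_\theta(\pi+t_A).
\]
Shrink $\cU'$ so that $\cU'\cap\iota\cU'=\emptyset$, the images of the two sections are disjoint, and $j'=J$ and $p_w\neq0$ near these images.

Then $dj'\neq0$ on the images, and hence on all orbits in $\cU'$. If $j'=0$ at a point of either image, then $\bar w\,p_w=0$, so $w=0$. We therefore have a bifocal complex, with both submanifolds equal to $A$.

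Apply Theorem \ref{t:bend} to it, with $K=\{c_0\}$ and $s=\pi-\eta$. We get an admissible transformation $\Psi'$ and a Zoll metric $H_2=H_1\circ\Psi'^{-1}$. It satisfies $\|H_2-H_1\|_r<\delta$ and equals $H_1$ outside the $\delta$-neighbourhood of $A$. Its orbit $d(t)=\Psi'(c_0(t))$ satisfies
\[
d(t)=
\begin{cases}
c_{\pi-\eta}(t), & t_A+\delta\leq t\leq\pi+t_A-\delta,\\
c_0(t), & \pi+t_A\leq t\leq2\pi+t_A .
\end{cases}
\]
Since $\delta<1/2$, we have $t_A+\delta<t_*<\pi-\delta$. From (\ref{e:cross}) and (\ref{e:c}) we conclude that
\begin{equation}\label{e:near}
d(t_*)=\rho_{-\eta}(m,v^+),\qquad d(\pi+t_*)=(m,v^-).
\end{equation}

\subsection{The self-intersection}

\noindent{\it Proof of Main Theorem \ref{MT1}.} The case $n=2$ is Proposition \ref{p:two}. For $n\geq3$, put $H_3=H_2\circ\Theta^{-1}$.

The map $\Theta$ preserves $\varpi^{-1}B$, where $H_2=H_0$, and is the identity elsewhere. So $H_3$ equals $H_0\circ\Theta^{-1}$ over $B$ and equals $H_2$ over the complement of $B$. It is thus a Finsler metric, and it is Zoll by Lemma \ref{l:conj}.

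By (\ref{e:theta}) and (\ref{e:near}), its orbit $\Theta(d(t))$ passes through $(m,v^+)$ at time $t_*$ and through $(m,v^-)$ at time $\pi+t_*$. These covectors are not proportional. The Legendre transformation of a reversible metric is an odd homogeneous bijection, so the two velocities are not proportional either. This proves i).

We have $H_3=H_0\circ(\Theta\Psi'\Psi)^{-1}$. Theorem \ref{t:bend} joins $H_0$ to $H_1$ and $H_1$ to $H_2$ through Zoll metrics, and the flow of $X_{\psi J}$ joins $H_2$ to $H_3$. This proves ii).

Finally, $\|H_3-H_0\|_r<2\delta$, and $H_3=H_0$ outside the $\delta$-neighbourhood of $\{m\}\cup A\cup R\cup(-R)$. As $\delta$ can be taken arbitrarily small, this proves iii). \qed

\subsection{Stability and analytic examples}

\noindent{\it Proof of Main Theorem \ref{MT2}.} We regard all geodesic flows as flows on the contact manifold $S^*S^n=T'S^n/\R^+$, with contact distribution $\mathcal{D}=\ker(p\,dx)$. The tangent space $V_z$ to the fibre through $z$ is a Lagrangian subspace of $\mathcal{D}_z$. Let $z^\pm$ be the classes of $(m,v^\pm)$. The flow of $H_3$ satisfies $\varphi_\pi(z^-)=z^+$, so $d\varphi_\pi(V_{z^-})$ is a Lagrangian subspace of $\mathcal{D}_{z^+}$.

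We first make this subspace transverse to $V_{z^+}$. A contact Hamiltonian with vanishing $1$-jet at $z^+$ generates a flow fixing $z^+$. Its Hessian on $\mathcal{D}_{z^+}$ can be prescribed, so the linearized flow on $\mathcal{D}_{z^+}$ can be any one-parameter subgroup of the symplectic group. We may take the Hamiltonian supported near $z^+$, and then make it odd by subtracting its pull-back under $\iota$.

The symplectic group is transitive on Lagrangian subspaces, and those transverse to $V_{z^+}$ are dense. Hence there is an admissible $\Theta'$, arbitrarily $C^\infty$-close to the identity, which fixes $z^+$, is the identity near $z^-$, and carries $d\varphi_\pi(V_{z^-})$ to a complement of $V_{z^+}$ in $\mathcal{D}_{z^+}$. Then $H_4=H_3\circ\Theta'^{-1}$ is a Zoll metric whose flow, again denoted by $\varphi_t$, satisfies
\begin{equation}\label{e:nonconj}
\varphi_\pi(z^-)=z^+,\qquad d\varphi_\pi(V_{z^-})\cap V_{z^+}=0 .
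\end{equation}

The projection $d\varpi$ maps $d\varphi_\pi(V_{z^-})$ isomorphically onto the kernel of the covector $v^+$, and the velocity of the geodesic is transverse to this kernel. So the map
\[
S_m^*S^n\times\R\to S^n,\qquad (z,t)\mapsto\varpi(\varphi_tz),
\]
is a local diffeomorphism at $(z^-,\pi)$, where it takes the value $m$.

Let $H$ be a Finsler metric that is $C^2$-close to $H_4$ on $\{|p|=1\}$. Its flow is $C^1$-close to that of $H_4$ on bounded time intervals. By the implicit function theorem, for each $x$ in a fixed neighbourhood of $m$ it has a geodesic loop at $x$, with length close to $\pi$ and end covectors close to $z^-$ and $z^+$. The transversality in (\ref{e:nonconj}) persists for this loop. If $H$ is Zoll, then $dq$ identifies $\mathcal{D}$ with the tangent space of $L(H)$. So the loop is a transverse double point of the Lagrangian immersion $q:S_x^*S^n\to L(H)$. This proves i).

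For ii), write $H_4=H_0\circ\Xi^{-1}$, where $\Xi$ is a composition of flow maps of finitely many odd Hamiltonians. Approximate each of them in $C^3$ on $\{|p|=1\}$ by a polynomial in $(x,p)$. Take the part of this polynomial that is odd in $p$, and extend it homogeneously of degree one. The corresponding composition $\widetilde\Xi$ is admissible, real-analytic and $C^2$-close to $\Xi$. By Lemma \ref{l:conj}, $H_0\circ\widetilde\Xi^{-1}$ is a real-analytic Zoll metric, and it lies in the open set found in i). \qed

\end{document}
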